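\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[A short proof of the Noether-Severi inequality and equality]{A short proof of the Noether-Severi inequality and equality for irregular threefolds}
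\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Zhang showed that every irregular complex $3$-fold $X$ of general type satisfies $\vol(X) \ge \frac43 \chi(\omega_X)$, and they classified the extremal $3$-folds. We give a short proof of both results. For a fibration by $(1,2)$-surfaces, the inequality comes from the Jacobian of two canonical forms and from the intersection of their divisors. In the extremal case, the same two computations show that the canonical model is Gorenstein. The reduction to such fibrations is proved by a covering argument.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$, and varieties are assumed to be projective.

\subsection{Motivation}
An irregular surface $S$ of general type satisfies $\vol(S) \ge 2\chi(\omega_S)$ by a result of Bombieri \cite{Bombieri}, and the extremal surfaces were determined by Horikawa \cite{Horikawa5}. In dimension three the right constant is $\frac43$. This was shown by Hu \cite{Hu} when there is a Gorenstein minimal model, and in general by Hu and Zhang \cite{HZ}, who also settled the case of equality.

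The argument in \cite{HZ} has several layers. The reduction to fibrations by $(1,2)$-surfaces is quoted from \cite{HZslope}, where it rests on Severi inequalities and on slope inequalities proved by reduction modulo $p$. For these fibrations, the inequality is obtained on the minimal model of a surface in the relative canonical system, through a consequence of Kawamata's extension theorem \cite[Corollary 2.3]{CCJ}. In the extremal case, separate arguments are needed for $h^2(\CO_X)$, for the Cartier index and for the base locus. The later work on the Noether line \cite{HZsmall,CHPZ} also passes through such a surface and the extension theorem. Coughlan and Pignatelli \cite{CP} compute the invariants from the relative canonical algebra instead, but they assume that \emph{every} fiber is a hypersurface in $\PP(1,1,2,5)$.

Our purpose is to give a direct proof, which takes place on the canonical model.

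\subsection{Main results}
We prove the following two theorems of Hu and Zhang \cite{HZ}.

\begin{theorem} \label{thm: main1}
Every smooth irregular $3$-fold $X$ of general type satisfies
\begin{equation} \label{eq: main}
\vol(X) \ge \frac43 \chi(\omega_X),
\end{equation}
and the constant $\frac43$ is optimal. In the case of equality,
\begin{itemize}
\item[(1)] $q(X)=1$, $h^2(X,\CO_X)=0$, and a general Albanese fiber $F$ is a surface with $\vol(F)=1$ and $p_g(F)=2$;
\item[(2)] every minimal model of $X$ is Gorenstein;
\item[(3)] $\pi_1(X) \simeq \ZZ^2$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm: main2}
Let $X$ be the canonical model of a $3$-fold for which \eqref{eq: main} is an equality, and let $f: X \to B$ be its Albanese fibration. The base locus of the relative canonical system is then the image $\Gamma$ of a section $\gamma: B \to X$, and $X$ is smooth along $\Gamma$. If $X'$ is the blow-up of $X$ along $\Gamma$, then $X' \to B$ factors as
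$$
X' \stackrel{\varphi}\longrightarrow Y \stackrel{\tau}\longrightarrow S \stackrel{p}\longrightarrow B,
$$
where, with $\CK_1 = p^*\gamma^*\omega_X$ and $\CK_2 = p^*\det f_*\omega_X$,
\begin{itemize}
\item[(1)] $S = \PP_B(f_*\omega_X)$;
\item[(2)] $Y = \PP_S\left(\CO_S \oplus (\CO_S(-2) \otimes \CK_1^2)\right)$;
\item[(3)] $\varphi$ is a flat double cover, whose branch divisor is the disjoint union of $D_1 \in |\CO_Y(1)|$ and $D_2 \in |\CO_Y(5) \otimes \tau^*(\CO_S(10) \otimes \CK_1^{-4} \otimes \CK_2^{-2})|$.
\end{itemize}
\end{theorem}

\subsection{The method and its sources}
Let $f: X \to B$ be a canonical $3$-fold fibered by $(1,2)$-surfaces, and let $\Gamma$ be the section traced by the canonical base points of the fibers. As in \cite[Proposition 2.5]{HZ}, the inequality is split into two estimates:
$$
3(K_X \cdot \Gamma) \ge \deg f_*\omega_X + 2g(B) - 2, \qquad K_X^3 \ge \deg f_*\omega_X + (K_X \cdot \Gamma).
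$$
The main new point is the proof of the first one. Write a local frame of $f_*\omega_X$ as $u_0\theta, u_1\theta$, where $\theta$ is a local volume form, and let $t$ be a coordinate on $B$. The difference between the two sides then counts the zeros of $du_0 \wedge du_1 \wedge dt$ on $\Gamma$. For smooth $X$ this is just adjunction along $\Gamma$, but the Jacobian also makes sense on the index-one cover of a singular point. The second estimate is a count of curves in the intersection of two divisors. When both are equalities, $u_0,u_1,t$ are coordinates at every point of $\Gamma$, and there is no base point outside $\Gamma$. This gives the Cartier index and the base locus at once, in place of \cite[\S 4.2 and \S 4.3]{HZ}. No extension theorem is needed.

We do not quote the reduction in \cite{HZslope}. We prove it with the constant $\frac32$ instead of the sharp constant $2$ obtained there, which suffices and requires no slope or Severi inequality. The proof combines the covering trick of Pardini \cite{Pardini} with the usual division according to the dimension of the canonical image \cite{Kobayashi,CCJ}. The idea of treating $(1,1)$-surfaces by the bicanonical map is taken from \cite{HZslope}.

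The double cover in Theorem \ref{thm: main2} is constructed as in \cite[\S 5]{HZ}. We split the associated bundle by the classical Tschirnhaus substitution, and we read off the ampleness of $f_*\omega_X$ from the ramification divisor. The latter gives $h^2(\CO_X)=0$ and replaces \cite[\S 2.3 and \S 2.4]{HZ}.

\subsection{Outline}
The two estimates are proved in \S\ref{section: geometry}, and the inequality and its optimality in \S\ref{section: inequality}. Parts (2) and (3) of Theorem \ref{thm: main1} are proved in \S\ref{section: property}. Theorem \ref{thm: main2} and the vanishing of $h^2(\CO_X)$ are proved in \S\ref{section: classification}.

\subsection{Notation and preliminaries}
A variety is \emph{canonical} if it has canonical singularities and ample canonical divisor. An \emph{$(a,b)$-surface} is a canonical surface with $K^2=a$ and $p_g=b$. Projective bundles parametrize rank one quotients.

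Canonical singularities are rational. Hence passing to the canonical model changes neither the numbers $h^i(\CO_X)$ nor the Albanese variety, and it turns $\vol(X)$ into $K_X^3$. We therefore work with canonical $3$-folds $X$. A general fiber $F$ of a fibration of $X$ onto a curve or a surface is canonical, $\omega_X$ is invertible along $F$, and $\omega_X|_F \simeq \omega_F$. An \emph{Albanese fiber} is a connected component of a general fiber of the Albanese map. If the Albanese image is a curve, then it is smooth of genus $q(X)$ and the fibers are connected.

Besides textbook material, we use the following results. In (B)--(D), $X$ is a canonical $3$-fold; the statements carry over to $X$ from a minimal model or a resolution.

\begin{itemize}
\item[(A)] A canonical surface $F$ with $K_F^2=1$ has $q(F)=0$ and $p_g(F) \le 2$ \cite{Bombieri}. If $p_g(F)=1$, then $|2K_F|$ defines a morphism of degree four onto $\PP^2$ \cite{Catanese}. If $p_g(F)=2$, then $F$ is a hypersurface $z^2 = y^5 + \cdots$ of degree ten in $\PP(1,1,2,5)$, with coordinates $x_0,x_1,y,z$ and $\omega_F = \CO_F(1)$, and its smooth models are simply connected \cite[Theorems 2.1 and 4.8]{Horikawa2}.

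\item[(B)] For a fibration $f: X \to B$ onto a smooth curve, $K_{X/B}$ is nef \cite[Theorem 1.4]{Ohno}, $R^1f_*\omega_X$ is torsion free, and $R^2f_*\omega_X \simeq \omega_B$ \cite[Theorem 2.1 and Proposition 7.6]{Kollar}.

\item[(C)] One has $h^0(X,2K_X) \ge \frac12 K_X^3 + 3\chi(\omega_X)$ \cite[Corollary 10.3]{Reid}.

\item[(D)] If the Albanese image of $X$ has dimension at least two, then $H^i(X,\omega_X \otimes \alpha)=0$ for $i \ge 2$ and general $\alpha \in \Pic^0(X)$ \cite[Theorem 1]{GL}.
\end{itemize}

\section{Two estimates for $3$-folds fibered by $(1,2)$-surfaces} \label{section: geometry}

In this section $X$ is a canonical $3$-fold, $B$ is a smooth curve of genus $g$, and $f: X \to B$ is a fibration whose general fiber $F$ is a $(1,2)$-surface.

\subsection{Setting}
The sheaf $\CE = f_*\omega_X$ is locally free of rank two. Put $e = \deg \CE$. Since $q(F)=0$, (B) gives $R^1f_*\omega_X=0$, and therefore
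\begin{equation} \label{eq: chi}
\chi(\omega_X) = \chi(\CE) + \chi(\omega_B) = e - (g-1).
\end{equation}

By (A), the base scheme $x_0=x_1=0$ of $|K_F|$ is one reduced point, at which $F$ is smooth. Every member of $|K_F|$ is integral, because $K_F$ is an ample Cartier divisor with $K_F^2=1$.

Choose a dense open set $B^\circ \subseteq B$ over which $\omega_X$ is invertible, each fiber $F_b$ is a $(1,2)$-surface, and $\CE \otimes \CC(b) = H^0(F_b,K_{F_b})$. The base points of these fibers form a section over $B^\circ$. It extends to a section $\gamma: B \to X$, whose image we denote by $\Gamma$. Both $X$ and $f$ are smooth along $\gamma(B^\circ)$.

\subsection{The Jacobian of two canonical forms} \label{subsection: Jacobian}
Fix any point $b \in B$, a local coordinate $t$ centered at $b$, and a frame $s_0,s_1$ of $\CE$ near $b$. Let
$$
\rho: (\widetilde U, \widetilde P) \to (U,P)
$$
be the index-one cover of a small analytic neighborhood of $P = \gamma(b)$ in $X$ (see \cite[\S 3]{Reid}). Thus $\widetilde U$ is normal and $U = \widetilde U/G$, where $G$ is a cyclic group whose order is the Cartier index of $K_X$ at $P$. The group $G$ fixes $\widetilde P$ and acts freely over the smooth locus of $U$, and $\omega_{\widetilde U}$ is generated by a $G$-eigenvector $\theta$. Define functions $u_0,u_1,J$ by
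\begin{equation} \label{eq: J}
\rho^*s_i = u_i\,\theta, \qquad du_0 \wedge du_1 \wedge dt = J\,\theta.
\end{equation}
They are holomorphic outside a subset of codimension two, hence on all of $\widetilde U$ by normality. They are $G$-eigenvectors because $\theta$ is one.

\begin{lemma} \label{lem: Jacobian}
We have $3(K_X \cdot \Gamma) \ge e + 2g-2$. If equality holds, then $J(\widetilde P) \ne 0$ for every $b$ and every frame $s_0,s_1$.
\end{lemma}

\begin{proof}
Take $r>0$ with $rK_X$ Cartier. Then $J^r$ descends to a holomorphic function on $U$, and $\theta^{\otimes 3r}$ to a generator of $\CO_U(3rK_X)$. We claim that the local rules
$$
\left((s_0 \wedge s_1) \otimes dt\right)^{\otimes r} \longmapsto \gamma^*\left(J^r \theta^{\otimes 3r}\right)
$$
glue to a homomorphism of line bundles
\begin{equation} \label{eq: Jacobian map}
(\det \CE \otimes \omega_B)^{\otimes r} \longrightarrow \gamma^*\CO_X(3rK_X).
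\end{equation}
It suffices to check this at the points of $\gamma(B^\circ)$. There $\rho$ is \'etale, so we may regard $\theta$ as a local generator of $\omega_X$, and
$$
J\theta^{\otimes 3} = (du_0 \wedge du_1 \wedge dt) \otimes \theta^{\otimes 2}.
$$
The functions $u_i$ vanish on $\Gamma$, so $d(hu_i) = h\,du_i$ at the points of $\Gamma$ for any function $h$. Consequently the value of the right-hand side on $\Gamma$ does not change when $(\theta,u_i)$ is replaced by $(h^{-1}\theta,hu_i)$ for a unit $h$. It is multiplied by the determinant under a change of the frame, and by $dt'/dt$ under a change of the coordinate. This proves the claim.

At a point of $\gamma(B^\circ)$, the functions $u_0,u_1$ cut out the reduced base point on the fiber. They are therefore coordinates on the fiber, and $J \neq 0$ there. So \eqref{eq: Jacobian map} is nonzero, and comparing degrees gives the inequality. If the degrees agree, then \eqref{eq: Jacobian map} is an isomorphism, which means that $J(\widetilde P) \neq 0$.
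\end{proof}

\subsection{The intersection of two canonical divisors}

\begin{lemma} \label{lem: intersection}
We have $K_X^3 \ge e + (K_X \cdot \Gamma)$. If equality holds, then near every $b \in B$ there is a frame $s_0,s_1$ of $\CE$ whose divisors $\Delta_0,\Delta_1$ on $X$ satisfy $\Delta_0 \cap \Delta_1 \cap F_b = \{\gamma(b)\}$ as sets.
\end{lemma}

\begin{proof}
Fix $b \in B$ and a divisor $T$ on $B$ of degree $n>0$ such that $\CE(T)$ is globally generated. A general section $s_0$ of $\CE(T)$ vanishes nowhere on $B$, so the sections $s_0 \wedge s$ generate the line bundle $\det(\CE(T))$. Hence for a general section $s_1$, the section $s_0 \wedge s_1$ has $e+2n$ distinct zeros $b_i$, all in $B^\circ \setminus \{b\}$.

Let $\Delta_0,\Delta_1 \in |K_X+f^*T|$ be the divisors of $s_0,s_1$. They are ample $\QQ$-Cartier divisors. Let $H \le \Delta_0$ be the horizontal part of $\Delta_0$. Since $\Delta_0 \cap \Delta_1$ meets a general fiber in one point, $\Delta_1$ contains no component of $H$. Thus $\Delta_1 \cdot H$ is an effective rational $1$-cycle, and its support is all of $\Delta_1 \cap H$ because $\Delta_1$ is $\QQ$-Cartier.

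On $F_{b_i}$, the section $s_0$ is nonzero and $s_1$ is a multiple of it. So $\Delta_1 \cap H$ contains a curve $C_i \in |K_{F_{b_i}}|$, and $(K_X \cdot C_i)=1$. It also contains $\Gamma$. As $\Delta_1$ is Cartier over $B^\circ$, each of these curves has coefficient at least one in $\Delta_1 \cdot H$. It follows that
\begin{align*}
K_X^3 + 2n = (K_X \cdot \Delta_1 \cdot \Delta_0) & \ge (K_X \cdot \Delta_1 \cdot H) \\
& \ge (K_X \cdot \Gamma) + \sum_i (K_X \cdot C_i) = (K_X \cdot \Gamma) + e + 2n.
\end{align*}
If equality holds, then ampleness forces $\Delta_0 = H$ and $\Delta_0 \cap \Delta_1 = \Gamma \cup \bigcup_i C_i$. Since no $b_i$ equals $b$, trivializing $\CO_B(T)$ near $b$ gives the required frame.
\end{proof}

\begin{prop} \label{prop: (1,2)}
We have
$$
K_X^3 \ge \frac43 \chi(\omega_X) + 2(g-1).
$$
If equality holds, then it holds in Lemmas \ref{lem: Jacobian} and \ref{lem: intersection}.
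\end{prop}

\begin{proof}
The two lemmas give $K_X^3 \ge \frac43 e + \frac23(g-1)$. Now apply \eqref{eq: chi}.
\end{proof}

\section{The inequality for irregular $3$-folds} \label{section: inequality}

\subsection{Reduction to $(1,2)$-surface Albanese fibers}
We begin with two bounds involving the geometric genus.

\begin{lemma} \label{lem: pg}
An irregular canonical $3$-fold $V$ satisfies $\chi(\omega_V) \le p_g(V) + \frac16 K_V^3$.
\end{lemma}

\begin{proof}
If the Albanese image has dimension at least two, then (D) and semicontinuity give $\chi(\omega_V) \le h^0(\omega_V \otimes \alpha) \le p_g(V)$ for general $\alpha \in \Pic^0(V)$. If it is a curve $B$, with general fiber $F$, then $\chi(\omega_V) \le p_g(V) + q(V)-1$, while by (B),
$$
K_V^3 = K_{V/B}^3 + 6(q(V)-1)K_F^2 \ge 6(q(V)-1).
$$
The lemma follows in both cases.
\end{proof}

\begin{lemma} \label{lem: small degree}
Let $V$ be a canonical $3$-fold with $K_V^3 < 2p_g(V)-6$. Then there is $j \in \{1,2\}$ such that a general point of $V$ lies on a subvariety $Z$ of dimension $j$ with $(K_V^j \cdot Z) < 2$.
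\end{lemma}

\begin{proof}
Note that $p_g(V) \ge 4$. Let $\sigma: V' \to V$ be a resolution on which the movable part $|M|$ of the canonical system is base point free, and let $n \ge 1$ be the dimension of the canonical image. Both $\sigma^*K_V$ and $M$ are nef, and $\sigma^*K_V - M$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. Hence
$$
K_V^3 \ge \left((\sigma^*K_V)^{3-n} \cdot M^n\right).
$$

Suppose that $n=3$. Two general members of $|M|$ meet in a smooth connected curve $C$, and $h^0(C,M|_C) \ge p_g(V)-2$. The divisor $M|_C$ is special since $K_C = (K_{V'}+2M)|_C$. Clifford's theorem gives $K_V^3 \ge M^3 \ge 2p_g(V)-6$, a contradiction.

So $j = 3-n$ is $1$ or $2$. The canonical image is non-degenerate, so its degree is at least $p_g(V)-2$. Thus $M^n \equiv dZ'$ with $d \ge p_g(V)-2$, where $Z'$ is a connected component of a general fiber of the morphism defined by $|M|$. For $Z = \sigma(Z')$ we obtain $(K_V^j \cdot Z) \le K_V^3/d < 2$.
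\end{proof}

\begin{prop} \label{prop: reduction}
Let $X$ be an irregular canonical $3$-fold with $K_X^3 < \frac32\chi(\omega_X)$. Then its Albanese fiber $F$ is a $(1,2)$-surface.
\end{prop}

\begin{proof}
Let $a: X \to A$ be the Albanese map. Fix an ample divisor $L$ on $A$, a rational number $\epsilon>0$ with $K_X - \epsilon a^*L$ ample, and $r>0$ with $rK_X$ Cartier. Let $a_k: X_k \to A$ be the base change of $a$ by the multiplication by $k$ on $A$. Then $X_k \to X$ is a connected \'etale cover of degree $k^{2q(X)}$, the maps $a_k$ and $a$ have the same fibers, and
\begin{equation} \label{eq: ample}
K_{X_k} - \epsilon k^2 a_k^*L \quad \text{is ample.}
\end{equation}
We take $k$ to be sufficiently large.

\textbf{Step 1}. We show that $F$ is a surface with $K_F^2=1$ and $p_g(F) \geq 1$. By Lemma \ref{lem: pg},
$$
2p_g(X_k) - K_{X_k}^3 \ge k^{2q(X)}\left(2\chi(\omega_X) - \frac43K_X^3\right) > 6.
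$$
Let $Z \subset X_k$ be a subvariety through a general point given by Lemma \ref{lem: small degree}. If $a_k(Z)$ were not a point, then \eqref{eq: ample} would give
$$
2 > (K_{X_k}^j \cdot Z) \ge \epsilon k^2 \left(K_{X_k}^{j-1} \cdot a_k^*L \cdot Z\right) \ge \frac{\epsilon k^2}{r},
$$
which is false for large $k$. Hence $Z$ lies in $F$, viewed as a component of a fiber of $a_k$. Since $K_F$ is Cartier, $(K_F^j \cdot Z)=1$.

The canonical degree of a smooth curve is even, so $F$ is a surface. If $j=2$, then $Z=F$ and $K_F^2=1$. If $j=1$, then $F$ contains uncountably many curves $Z$ with $(K_F \cdot Z)=1$. On the minimal resolution of $F$, only countably many curves have negative self-intersection, so some strict transform $\widetilde Z$ has $\widetilde Z^2 \ge 0$. By adjunction $\widetilde Z^2$ is odd, and the Hodge index theorem gives $K_F^2 \le K_F^2 \, \widetilde Z^2 \le 1$. Finally, $p_g(F) \ge 1$ because $p_g(X_k)>0$.

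\textbf{Step 2}. By (A), it remains to exclude $p_g(F)=1$. Now $a_k^*L$ is numerically a positive integral multiple of $F$, so $K_{X_k}-F$ is ample by \eqref{eq: ample}. By Kawamata-Viehweg vanishing, $H^1(X_k,2K_{X_k}-F)=0$, and
$$
H^0(X_k,2K_{X_k}) \to H^0(F,2K_F)
$$
is surjective. If $p_g(F)=1$, then by (A) the bicanonical map of $X_k$ sends a general $F$ onto a plane with degree four. By (C), $h^0(X_k,2K_{X_k})>3$, so the bicanonical image is larger than this plane. It is therefore a non-degenerate $3$-fold, and the bicanonical map has degree at least four. Using (C) again, we get
$$
8K_{X_k}^3 \ge 4\left(h^0(X_k,2K_{X_k})-3\right) \ge 2K_{X_k}^3 + 12\chi(\omega_{X_k}) - 12.
$$
Dividing by $k^{2q(X)}$ and letting $k \to \infty$ yields $K_X^3 \ge 2\chi(\omega_X)$. This contradicts $0 < K_X^3 < \frac32\chi(\omega_X)$.
\end{proof}

\subsection{The inequality and its optimality}

\begin{theorem} \label{thm: inequality}
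Every irregular canonical $3$-fold $X$ satisfies $K_X^3 \ge \frac43\chi(\omega_X)$. In the case of equality, $q(X)=1$, the Albanese fiber is a $(1,2)$-surface, and the inequalities of Lemmas \ref{lem: Jacobian} and \ref{lem: intersection} are equalities for the Albanese fibration.
\end{theorem}

\begin{proof}
Assume that $K_X^3 \le \frac43\chi(\omega_X)$. Then $\chi(\omega_X)>0$, so Proposition \ref{prop: reduction} applies. Thus $X$ is fibered by $(1,2)$-surfaces over a curve of genus $g=q(X) \ge 1$. All the assertions now follow from Proposition \ref{prop: (1,2)}.
\end{proof}

The following examples are of the type constructed in \cite[\S 3]{HZslope} after Kobayashi \cite{Kobayashi}. We write them as hypersurfaces, as in \cite{CP}.

\begin{example} \label{example}
Let $\CA$ be a line bundle of degree $n>0$ on an elliptic curve $B$, and let $c \in H^0(B,\CA^{10})$ have simple zeros. Consider the $\PP(1,1,2,5)$-bundle
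$$
\mathrm{Proj}_B\, \Sym(\CO_B x_0 \oplus \CA x_1 \oplus \CO_B y \oplus \CO_B z),
$$
whose canonical sheaf is $\CO(-9) \otimes \CA$. The hypersurface
$$
X: \quad z^2 = y^5 + x_0^{10} + c\,x_1^{10}
$$
avoids the singular locus of the bundle and is smooth. If $f: X \to B$ is the projection, then $\omega_X = \CO_X(1) \otimes f^*\CA$. This is ample, since $\CO_X(10)$ is globally generated and $f$-ample. The equations $x_0=y=z=0$ cut out $10n$ reduced points on $X$, so $\CO_X(1)^3=n$ and $K_X^3 = n+3n=4n$. Moreover, $f_*\omega_X = \CA \oplus \CA^2$, so $\chi(\omega_X)=3n$ by \eqref{eq: chi}. Hence \eqref{eq: main} is optimal.
\end{example}

\section{The equality case: basic properties} \label{section: property}

For the rest of the paper, $X$ is an irregular canonical $3$-fold with $K_X^3 = \frac43\chi(\omega_X)$, and $f: X \to B$ is its Albanese fibration. By Theorem \ref{thm: inequality}, $B$ has genus one and the notation of \S\ref{section: geometry} applies.

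\subsection{Cartier index and base locus}

\begin{theorem} \label{thm: Gorenstein}
The $3$-fold $X$ is Gorenstein, and so are all its minimal models. Moreover, $X$ is smooth along $\Gamma$, the image of $f^*\CE \to \omega_X$ is $\CI_\Gamma \otimes \omega_X$, and $\det\CE \simeq \gamma^*\omega_X^{\otimes 3}$.
\end{theorem}

\begin{proof}
Fix $b \in B$ and take the frame $s_0,s_1$ given by Lemma \ref{lem: intersection}. A point of $F_b$ other than $P=\gamma(b)$ lies outside $\Delta_0$ or $\Delta_1$. So $s_0$ or $s_1$ generates $\omega_X$ at that point.

At $P$, use the notation of \S\ref{subsection: Jacobian} and consider the map of germs
$$
(u_0,u_1,t): (\widetilde U,\widetilde P) \to (\CC^3,0).
$$
Its only zero is $\widetilde P$ by Lemma \ref{lem: intersection}, so it is finite. By Lemma \ref{lem: Jacobian}, $J$ is a unit, so by \eqref{eq: J} the map is \'etale on the smooth locus of the normal germ $\widetilde U$. By purity of the branch locus, it is an isomorphism. Thus $u_0,u_1,t$ are coordinates on $\widetilde U$, and $\rho^{-1}(\Gamma)$ is the $t$-axis. The group $G$ preserves this axis and the function $t$, so it fixes the axis pointwise. But $G$ acts freely over a general point of $\Gamma$, where $X$ is smooth. Hence $G$ is trivial, $X$ is smooth at $P$, and $u_0,u_1$ generate $\CI_\Gamma$ there.

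We have shown that $\omega_X$ is invertible and that the image of $f^*\CE$ is $\CI_\Gamma \otimes \omega_X$. Canonical singularities are Cohen-Macaulay, so $X$ is Gorenstein. The canonical divisor of any minimal model is the pull-back of $K_X$, so these models are Gorenstein too. Finally, we may now take $r=1$ in the isomorphism \eqref{eq: Jacobian map}, and $\omega_B$ is trivial.
\end{proof}

\subsection{Fundamental group}

\begin{prop} \label{prop: pi1}
Every smooth model $W$ of $X$ has $\pi_1(W) \simeq \ZZ^2$.
\end{prop}

\begin{proof}
The group does not depend on the smooth model. So let $W \to X$ be a resolution that is an isomorphism over the smooth locus, and view $\gamma$ as a section of $W \to B$. Over a dense Zariski open set $B' \subseteq B$, the restriction $W' \to B'$ is a topological fiber bundle, and its fibers are simply connected by (A). Hence $\gamma$ induces an isomorphism $\pi_1(B') \to \pi_1(W')$. Since $\pi_1(W') \to \pi_1(W)$ is surjective, so is $\gamma_*: \pi_1(B) \to \pi_1(W)$. The latter map is injective because $\gamma$ is a section.
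\end{proof}

\section{The equality case: classification} \label{section: classification}

Let $\pi: X' \to X$ be the blow-up along $\Gamma$, with exceptional divisor $E$, and let $S = \PP_B(\CE)$. By Theorem \ref{thm: Gorenstein}, the surjection $f^*\CE \to \CI_\Gamma \otimes \omega_X$ embeds $X'$ in $X \times_B S$, with $E = \Gamma \times_B S$. The projection $\psi: X' \to S$ satisfies
\begin{equation} \label{eq: psi}
\pi^*\omega_X = \psi^*\CO_S(1) \otimes \CO_{X'}(E), \qquad \omega_{X'} = \psi^*\CO_S(1) \otimes \CO_{X'}(2E).
\end{equation}
In particular, $E$ is $\psi$-ample. It is a section of $\psi$, and when we identify it with $S$, its normal bundle is
$$
\CN = \CO_S(-1) \otimes \CK_1.
$$

\begin{lemma} \label{lem: fibers}
The morphism $\psi$ is flat. Each fiber $C$ is an integral curve of arithmetic genus two, which is smooth at the point $Q = C \cap E$, and $|2Q|$ is a base point free pencil on $C$.
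\end{lemma}

\begin{proof}
Every component of $C$ has positive dimension, so it meets the $\psi$-ample divisor $E$ and passes through $Q$. Since $E$ is a section, its local equation generates the maximal ideal of $\CO_{C,Q}$. Hence $C$ is an irreducible curve, smooth at $Q$. As $X'$ is Gorenstein and $S$ is smooth, $\psi$ is flat and $C$ is Gorenstein. Being generically reduced, $C$ is reduced. By \eqref{eq: psi}, $\omega_C = \CO_C(2Q)$, so $p_a(C) = h^0(C,2Q) = 2$. The only possible base point of $|2Q|$ is $Q$. It is not one, since $h^0(C,Q)=2$ would imply $C \simeq \PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
The assertions about $\Gamma$ are in Theorem \ref{thm: Gorenstein}. By Lemma \ref{lem: fibers} and Grauert's theorem, $\CV = \psi_*\CO_{X'}(2E)$ is locally free of rank two and defines a finite morphism $\varphi: X' \to Y = \PP_S(\CV)$ of degree two. It is flat, since $X'$ is Cohen-Macaulay and $Y$ is smooth. The constant section $1$ and the restriction to $E$ give a sequence
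\begin{equation} \label{eq: ses}
0 \to \CO_S \to \CV \to \CN^2 \to 0,
\end{equation}
which is exact at every point of $S$ by Lemma \ref{lem: fibers}. The corresponding section of $\tau: Y \to S$ is $D_1 = \varphi(E)$. Thus $D_1 \in |\CO_Y(1)|$ and $\CO_Y(1)|_{D_1} = \CN^2$.

On each fiber of $\tau$, the branch divisor of $\varphi$ restricts to that of the double cover $C \to \PP^1$. The latter has degree six. It contains $\varphi(Q)$ with multiplicity one, because $Q$ is a ramification point at which $C$ is smooth. So the branch divisor of $\varphi$ is $D_1+D_2$, where $D_2$ is disjoint from $D_1$ and finite of degree five over $S$.

In a local fiber coordinate $y$ on the affine line bundle $Y \setminus D_1$, the divisor $D_2$ has a monic equation $y^5 + c_1y^4 + \cdots + c_5 = 0$. The mean $y = -c_1/5$ of its roots is preserved by affine changes of coordinate. It therefore defines a global section of $\tau$ disjoint from $D_1$, which splits \eqref{eq: ses}. Thus $\CV \simeq \CO_S \oplus \CN^2$, and this is (2).

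Since $\CO_Y(D_2)$ is trivial on $D_1$, it equals $\CO_Y(5) \otimes \tau^*\CN^{-10}$. By Theorem \ref{thm: Gorenstein}, $\CK_2 \simeq \CK_1^3$, so $\CN^{-10} \simeq \CO_S(10) \otimes \CK_1^{-4} \otimes \CK_2^{-2}$. This proves (3).
\end{proof}

\begin{coro} \label{coro: h2}
The bundle $\CE$ is ample, and $h^2(X,\CO_X)=0$.
\end{coro}

\begin{proof}
The divisor $R = \varphi^{-1}(D_2)$ is disjoint from $E$, so $\pi$ embeds it in $X$. By \eqref{eq: psi}, $\psi^*\CO_S(1)|_R \simeq \pi^*\omega_X|_R$ is ample. Since $R \to S$ is finite and surjective, $\CO_S(1)$ is ample, that is, $\CE$ is ample. Using Serre duality and $R^1f_*\omega_X=0$, we conclude that $h^2(X,\CO_X) = h^1(X,\omega_X) = h^1(B,\CE) = h^0(B,\CE^\vee) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
Pass to the canonical model. The inequality is Theorem \ref{thm: inequality}, and it is optimal by Example \ref{example}. Part (1) follows from Theorem \ref{thm: inequality} and Corollary \ref{coro: h2}, part (2) from Theorem \ref{thm: Gorenstein}, and part (3) from Proposition \ref{prop: pi1}.
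\end{proof}

\end{document}
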